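# A necessary and sufficient condition for the weighted Blackwell theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_n$ be a nonlattice random walk with finite positive mean $\mu$. We determine when
$$\sum_n a_n\mathbf P(S_n\in[x,x+\Delta))\sim \frac{\Delta}{\mu}\,w(x/\mu),$$
where $w$ is the local average of the nonnegative weights $a_n$, assumed O-regularly varying and locally constant. The answer is one explicit integral condition on the jump law. No further moment, domain of attraction, regularity of the tails or monotonicity of the weights is assumed. For a class of laws containing all stable domains of attraction of index in $(1,2]$, we also prove that our averaging and local constancy conditions are necessary.

## 1. Previous results

Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. with law $F$ and mean $\mu\in(0,\infty)$. Put $S_n=\xi_1+\dots+\xi_n$, $\xi^-=\max(-\xi,0)$ and
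$$h(x,\Delta)=\sum_{n\ge1}a_n\mathbf P(S_n\in[x,x+\Delta)).$$
We study the relation
$$h(x,\Delta)\sim\frac{\Delta}{\mu}\,w(x/\mu),\qquad x\to\infty. \tag{B}$$
Blackwell's theorem is the case $a_n\equiv w\equiv1$. Write $a_x=a_{\lfloor x\rfloor}$. The best results known to us are the following.

* Regularly varying weights were treated by Embrechts, Maejima and Omey [6, 10]. Alsmeyer [1] showed that, for increasing regularly varying weights, (B) is equivalent to $\mathbf E\,\xi^-a_{\xi^-}<\infty$. For decreasing ones of index in $(-1,0]$, he showed that (B) always holds.

* After work of Omey and Teugels [11], Lin [9] proved (B) for nonnegative jumps under two conditions: $a_x/a_y\to1$ whenever $x\sim y\to\infty$, and $\mathbf P(\xi\ge x)=o(a_x/\sum_{k\le x}a_k)$.

* Borovkov and Borovkov [4, Theorems 2.1 and 2.2] allow jumps and weights of both signs. They assume that $F$ has finite variance or is attracted to a stable law of index in $(1,2)$, with norming $b(n)$. The averages $\tilde a_n$ of the weights over windows of length $o(b(n))$ must be positive and locally constant on the scale $b(n)$. They prove (B) with $w(x)=\tilde a_x$ if, for some $r>1$, one of the following holds:

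  (↓) $|a_k|\le c\tilde a_n$ for all $k>n/r$, and $\mathbf P(\xi\ge x)=o(\tilde a_x/\sum_{k\le x}\tilde a_k)$;

  (↑) $|a_k|\le c\tilde a_n$ for all $k<nr$, and $\sum\tilde a_n\mathbf P(\xi<-n)<\infty$.

  In the finite variance case, the tail conditions are imposed on regularly varying majorants. Their necessary and sufficient conditions [4, Theorem 3.2] require finite variance and a *locally* regularly varying tail.

* Bloznelis [3] treated probability weights and integer-valued jumps with $\mathbf P(\xi=x)$ regularly varying, and asked for minimal conditions.

For unweighted renewal measures with *infinite* mean, Caravenna and Doney [5] found necessary and sufficient conditions. Our condition on the right tail is an analogue of theirs.

## 2. The new results

A **gauge** is a measurable function $w:[0,\infty)\to(0,\infty)$ such that, for some $C$ and $\kappa>0$,
$$w(y)\le Cw(x)\max\Big\{\frac{1+y}{1+x},\frac{1+x}{1+y}\Big\}^{\kappa}\qquad(x,y\ge0).$$
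This is O-regular variation. A gauge may alternate between polynomial growth and polynomial decay.

Put
$$V(u)=\mathbf E[\xi^2;|\xi|\le u],\qquad q(u)=\mathbf E\min(\xi^2/u^2,|\xi|/u).$$
Following Klass [8], define the **fluctuation scale** $\psi$ by $(1+x)\,q(\psi(x))=1$. The function $u^2q(u)$ is nondecreasing, and $uq(u)$ decreases to $0$. Hence $\psi$ is an increasing gauge with $c\sqrt x\le\psi(x)=o(x)$.

A gauge $s$ is a **smoothing scale** if there are $c,u_0>0$ and $\beta\in(0,2]$ such that, for large $n$,
$$s(n)\ge c\sqrt n,\qquad nV(u)\ge c\,u^2\,(s(n)/u)^\beta\quad\text{for }u_0\le u\le s(n). \tag{1}$$
For **every** $F$, the function $s(x)=\sqrt{1+x}$ is a smoothing scale, with $\beta=2$. If
$$u\,\mathbf E[|\xi|;|\xi|>u]=O(V(u)),\qquad u\to\infty, \tag{2}$$
then $\psi$ itself is a smoothing scale, with $\beta=1$. Indeed, $nV(u)/u^2\ge c\,nq(u)\ge c'\psi(n)/u$ for $u_0\le u\le\psi(n)$.

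Condition (2) holds in every stable domain of attraction of index in $(1,2]$, and then $\psi(n)\asymp b(n)$; see [7, XVII.5]. It also holds for many other laws, for instance whenever $\mathbf P(|\xi|>u)\asymp u^{-\alpha}$ with $1<\alpha<2$.

Our three conditions are as follows.

**(A) Averaging.** For every $\varepsilon>0$,
$$\sum_{n\le k<n+\varepsilon s(n)}(a_k-w(k))=o(s(n)w(n)).$$

**(L) Local constancy.** For every $K$, $\ w(x+u)/w(x)\to1$ uniformly in $|u|\le K\psi(x)$.

**(J) One jump.**
$$J(x):=\mathbf E\big[(1+x-\xi)\,w(x-\xi);\ \xi\le x,\ |\xi|\ge x/2\big]=o(w(x)).$$

Condition (A) holds whenever $a_n\sim w(n)$. Condition (L) holds for every $F$ if $w(y)\sim w(x)$ whenever $y\sim x$.

**Theorem.** *Let $F$ be any nonlattice law with mean $\mu\in(0,\infty)$. Let $w$ be a gauge, $s$ a smoothing scale, and $a_n\ge0$.*

(i) *Conditions (A), (L) and (J) imply (B), uniformly for $\Delta$ in compact subsets of $(0,\infty)$.*

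(ii) *Conditions (A) and (L), together with (B) for one $\Delta$, imply (J).*

*If moreover (2) holds and $s=\psi$, then:*

(iii) *Conditions (J) and (L), together with (B) for one $\Delta$, imply (A).*

(iv) *Conditions (J) and (A), together with (B) for one $\Delta$, imply (L).*

*Parts (i) and (iii) also hold for real weights with $a_n\ge-Cw(n)$. All statements also hold for integer-valued $\xi$ of lattice span $1$, with $\Delta\in\mathbb N$.*

Thus, for nonnegative weights satisfying (A) and (L), **(B) is equivalent to (J) for every $F$**. Under (2), any three of (A), (L), (J), (B) imply the fourth.

### Reading the criterion

Condition (J) is equivalent to the pair
$$\mathbf E[(1+x-\xi)w(x-\xi);\,x/2\le\xi\le x]=o(w(x)), \tag{J+}$$
$$\mathbf E[\xi^-w(\xi^-);\,\xi^-\ge x]=o(w(x)). \tag{J–}$$
Call a function almost monotone if it is monotone up to a constant factor. Since $\mathbf E|\xi|<\infty$, the following are immediate.

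* If $(1+x)w(x)$ is almost increasing, (J+) holds.
* If $\sum nw(n)<\infty$, (J+) is equivalent to $F[x,x+1)=o(w(x))$.
* If $w$ is almost decreasing, (J–) holds.
* If $w$ is almost increasing, (J–) is equivalent to $\mathbf E\,\xi^-w(\xi^-)<\infty$.

**Corollary 1 (power weights).** *For any nonlattice $F$ with $0<\mu<\infty$, the following table gives the necessary and sufficient condition for $\sum n^\gamma\mathbf P(S_n\in[x,x+\Delta))\sim\Delta\mu^{-1-\gamma}x^\gamma$.*

| Range | Condition |
|---|---|
| $\gamma>0$ | $\mathbf E(\xi^-)^{1+\gamma}<\infty$ |
| $-1\le\gamma\le0$ | none |
| $-2\le\gamma<-1$ | $\int_{[x/2,x]}(1+x-y)^{1+\gamma}F(dy)=o(x^\gamma)$ |
| $\gamma<-2$ | $F[x,x+1)=o(x^\gamma)$ |

The range $\gamma>-1$ is in [1]. For $\gamma<-1$ and tails without local regularity, [4, 9] require the much stronger condition $F[x,\infty)=o(x^\gamma)$.

The condition in the last row does not suffice in the third row. To see this, choose $\ell_k$ with $\int_0^{\ell_k}(1+t)^{1+\gamma}dt\ge k$. Give $F$ a density proportional to $x_k^\gamma/k$ on $[x_k-\ell_k,x_k]$, where $x_k$ grows fast enough for the mean to be finite. Then $F[x,x+1)=o(x^\gamma)$, but (J+) fails along $x_k$.

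**Corollary 2 (random sums).** *Let $\xi$ be integer-valued, of lattice span $1$, with $0<\mu<\infty$. Let $\tau$ be independent of the walk, with $\mathbf P(\tau=n)$ regularly varying and $\mathbf E\tau<\infty$. Then, as $x\to\infty$ through the integers,*
$$\mathbf P(S_\tau=x)\sim\mu^{-1}\mathbf P(\tau=\lfloor x/\mu\rfloor)\iff\mathbf P(\xi=x)=o(\mathbf P(\tau=x)).$$

This removes the regular variation and left-tail assumptions on $\xi$ under which [3] obtains this relation.

**Unbounded weights.** Unlike [4], we do not assume $a_n=O(w(n))$. For example, take $w\equiv1$ and let $a_n$ be the von Mangoldt function. By Huxley's prime number theorem in intervals of length $n^{7/12+\varepsilon}$, (B) holds in every nonlattice stable domain of attraction of index in $(1,12/7)$. For finite variance, (B) is equivalent to the prime number theorem in the intervals $[n,n+\varepsilon\sqrt n)$ for all $\varepsilon>0$.

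**Part (i) contains Theorems 2.1 and 2.2 of [4].** Take $w(x)=\tilde a_x$ and $s=\psi\asymp b$. Averaging the bound on $|a_k|$ shows that $w$ is a gauge, almost decreasing under (↓) and almost increasing under (↑). Their local constancy, in the uniform form used in [4, Lemma 2.1], is (L). Tiling $[n,n+\varepsilon\psi(n))$ by their averaging windows gives (A).

Finally, $(1+t)w(t)\le C\sum_{k\le t}w(k)$. So the tail condition in (↓) implies (J+), and the one in (↑) implies (J–). In each case the other half of (J) is automatic. The same inequality recovers Lin's theorem.

## 3. Conventions and tools

The main new step is Proposition 4. It dominates the large jumps at all time scales by a single finite measure, which is why a condition on one jump suffices.

Several other ideas are borrowed. Band-limited smoothing is in the style of Stone [13]. Splitting the walk to localize a Fuk–Nagaev bound is done in [3, 5]. Windows of length $\varepsilon\sqrt n$ and the use of Wiener's theorem come from the Tauberian theory of random walks; see Bingham [2].

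We use the following classical facts.

* **Renewal theory** [7, VI.10 and XI.9]. The measure $U=\sum_{n\ge0}F^{*n}$ satisfies $U[z,z+\ell]\le C(1+\ell)$ for all $z$ and $\ell\ge0$, and $U[x,x+\Delta)\to\Delta/\mu$.
* **Selberg's functions** [14]. The indicator of a bounded interval lies between continuous integrable functions $k_-\le k_+$ with compactly supported Fourier transforms and $\int(k_+-k_-)$ arbitrarily small.
* **Infinite divisibility** [7, XVII]. Weak limits of row sums of i.i.d. null arrays are infinitely divisible, so their characteristic functions have no zeros.
* **The Choquet–Deny and Wiener theorems** [7, XI.9], [12, Ch. 9]. Let $\phi$ be a probability density and $g$ be bounded and continuous. If $\phi*g=g$, then $g$ is constant. If $\phi*g=0$ and $\hat\phi$ has no zeros, then $g=0$.

**Reductions.** The signed versions of (i) and (iii) follow by linearity. Apply (i) to the weights $w(n)$, and apply (i) or (iii) to the weights $a_n+Cw(n)\ge0$ with gauge $(1+C)w$. So assume $a_n\ge0$.

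Uniformity in $\Delta$ then follows from monotonicity in $\Delta$, so we fix $\Delta$. Rescaling space preserves all the conditions, so we take $\mu=1$.

**Notation.** Write
$$I=[0,\Delta),\qquad f_n(z)=\mathbf P(S_n\in z+I),\qquad h(x)=h(x,\Delta),\qquad \eta(b)=V(b)/b.$$
The letter $N$ ranges over $1,2,4,\dots$, and $D_N=[N,2N)\cap\mathbb Z$. Since $\mathbf E|\xi|<\infty$,
$$\eta(b)\to0\quad(b\to\infty),\qquad\sum_N\eta(N/32)\le2\mathbf E|\xi|<\infty. \tag{3}$$
Taking $u=s(n)$ in (1) now gives $s(n)=o(n)$. Truncation at $\psi(n)$ gives
$$\mathbf E|S_n-n|\le\sqrt{nV(\psi(n))}+2n\mathbf E[|\xi|;|\xi|>\psi(n)]\le3\psi(n). \tag{4}$$

**A uniform form of (A).** Fix $K$, and let $W$ range over the integer intervals in $[x/4,8x]$ of length at most $Ks(x)$. Then (A) implies
$$\max_W\Big|\sum_{k\in W}(a_k-w(k))\Big|=o(s(x)w(x)). \tag{A′}$$
Indeed, since $a_k\ge0$, the sum over a window starting at $n$ lies between the sums over two windows of lengths $j\varepsilon s(n)$ and $(j+1)\varepsilon s(n)$, for one of finitely many $j$. This costs $O(\varepsilon s(n)w(n))$, and $\varepsilon$ is arbitrary. In particular, (A) implies
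$$\max_W\sum_{k\in W}a_k=O(s(x)w(x)). \tag{M}$$

## 4. Smoothing without a local limit theorem

For $g:\mathbb R\to\mathbb R$, put
$$\|g\|_d=d\,\sup\sum_i|g(z_i)|,$$
where the supremum is over finite sets $\{z_i\}$ with mutual distances at least $d$. This norm is translation invariant, and convolution with a probability measure does not increase it. Comparable values of $d$ give comparable norms.

**Lemma 1.** *We have $\|f_n\|_{s(n)}=O(1)$. Moreover, both*
$$\sup_{|y|\le\varepsilon s(n)}\|f_n(\cdot-y)-f_n\|_{s(n)}\quad\text{and}\quad\max_{0\le j\le\varepsilon s(n)}\|f_{n+j}-f_n\|_{s(n)}$$
*tend to $0$ when first $n\to\infty$ (in the sense of $\limsup$) and then $\varepsilon\to0$.*

*Proof.* Write $s=s(n)$. We extract from $F$ a component whose sums fluctuate on the scale $s$.

Let $F_0(dy)=(1+y^2)^{-1}F(dy)$. Let $F_1$ be the restriction of $F$ to $(-r,r)$ plus a fraction of its mass at $\pm r$, chosen so that $n\int y^2F_1(dy)=cs^2$, with $c$ from (1). This is possible by (1) at $u=s$. Then
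$$n\int_{|y|\le u}y^2F_1(dy)=\min(nV(u),cs^2)\ge cu^2(s/u)^\beta\qquad(u_0\le u\le s).$$
Normalize $F_0+F_1$ to a probability measure $G$. With $\theta=F_0(\mathbb R)/2$, which does not depend on $n$,
$$F\ge\theta G,\qquad G\ge\tfrac12(F_0+F_1),\qquad n\int y^2G(dy)\le Cs^2.$$

Enlarge $u_0$ so that the restriction of $F_0$ to $[-u_0,u_0]$ is not carried by one point. Then $\int_{|y'|\le u_0}(y-y')^2F_0(dy')\ge c(1+y^2)$ for all $y$. For $1/s\le|t|\le1/u_0$, it follows that
$$1-|\hat G(t)|^2=\iint(1-\cos t(y-y'))\,G(dy)G(dy')\ge ct^2\int_{|y|\le1/|t|}y^2F_1(dy)\ge\frac{c'(s|t|)^\beta}{n}.$$
Since $F_0$ is nonlattice, $|\hat G(t)|\le1-c_T$ for $1/u_0\le|t|\le T$, with $c_T>0$ independent of $n$. Hence, for $m\asymp n$,
$$\limsup_{n\to\infty}\ s\int_{-T}^T(1+s|t|)\,|\hat G(t)|^m\,dt\le C, \tag{5}$$
with $C$ independent of $T$.

Let $g_m(z)=G^{*m}(z+I)$ and $0<\varepsilon<1$. Take Selberg functions $k_\pm$ for the interval $-I$ with $\int(k_+-k_-)\le\varepsilon$. Fourier inversion and (5) give, for large $n$,
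$$k_+*G^{*m}\le C/s,\qquad|(k_+*G^{*m})'|\le C/s^2,\qquad(k_+-k_-)*G^{*m}\le C\varepsilon/s.$$
Therefore
$$g_m\le C/s,\qquad|g_m(\cdot-y)-g_m|\le C\varepsilon/s\quad(|y|\le\varepsilon s). \tag{6}$$
In the arithmetic case, (6) follows directly by Fourier inversion over one period. This is the only change needed for that case.

Let $z_m$ be the mean of $G^{*m}$, and split the corresponding sum into two halves. If the sum lies in $z+I$, then one half deviates from its mean by at least $(|z-z_m|-\Delta)/2$. Apply Chebyshev's inequality to that half and (6) to the other. This gives
$$g_m(z)\le Cs^{-1}(1+|z-z_m|/s)^{-2}.$$
Combining this with (6), for $|y|\le\varepsilon s$ we get
$$\|g_m\|_s\le C,\qquad\|g_m(\cdot-y)-g_m\|_s\le C\sum_{k\ge1}\min(\varepsilon,k^{-2})\le C\sqrt\varepsilon.$$

Now take $m=\lfloor\theta n/2\rfloor$. The binomial expansion of $(\theta G+(F-\theta G))^{*n}$ gives $F^{*n}=G^{*m}*\pi_1+\pi_2$, where $\pi_1,\pi_2$ are positive measures with $\pi_1(\mathbb R)\le1$ and $\pi_2(\mathbb R)\le e^{-cn}$. Since $\|\pi_2(\cdot+I)\|_s\le se^{-cn}\to0$, both bounds pass from $g_m$ to $f_n$.

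Finally, $f_{n+j}=\mathbf Ef_n(\cdot-S_j)$, and $\mathbf P(|S_j|>\sqrt\varepsilon\,s)\le\sqrt\varepsilon\,\mathbf E|\xi|$ for $j\le\varepsilon s$. This gives the last assertion. ∎

**Lemma 2.** *Let $d\in\mathbb N$ and $c_j\ge0$. Suppose that any $d$ consecutive $c_j$ have sum at most $Md$. Then*
$$\sum_{j\ge0}c_j\mathbf E|g(z-S_j)|\le CM\|g\|_d\qquad(z\in\mathbb R),$$
*where $C$ depends only on $F$.*

*Proof.* Let $B$ be an interval of length $d$, and let $B'$ be its closed $2d\,\mathbf E|\xi|$-neighbourhood. By Markov's inequality, $\mathbf P(S_j\in B)\le2\mathbf P(S_{j+i}\in B')$ for $0\le i<d$. Averaging over $i$ gives
$$\sum_jc_j\mathbf P(S_j\in B)\le2M\,U(B')\le CMd.$$
Partition $\mathbb R$ into such intervals $B_k$, and use $d\sum_k\sup_{z-B_k}|g|\le2\|g\|_d$. ∎

## 5. Estimates on dyadic blocks

**Lemma 3.** *Assume (M). The following bounds hold uniformly in $z\in\mathbb R$.*

(a) *If the event $E$ depends only on $\xi_1,\dots,\xi_k$, where $0\le k\le N/2$, then*
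$$\sum_{n\in D_N}a_n\mathbf P(E,\ S_n\in z+I)\le Cw(N)\mathbf P(E).$$

(b) *There is $b_0$ such that, for $N\ge2$, $b\ge b_0$, $t\ge N/4$ and either choice of sign,*
$$\sum_{n\in D_N}a_n\mathbf P\Big(S_n\in z+I,\ \pm(S_n-n)\ge t,\ \max_{i\le n}(\pm\xi_i)\le b\Big)\le Cw(N)\Big(\frac{4eN\eta(b)}{t}\Big)^{t/(8b)}.$$

(c) *For large $x$ and $t\ge2\Delta$,*
$$\sum_{x/4\le n\le8x,\ |n-x|\ge t}a_nf_n(x)\le Cw(x)\psi(x)/t.$$

*Proof.* (a) Conditioning on $\xi_1,\dots,\xi_k$, it suffices to show $\sum_{n\in D_N}a_nf_{n-k}(z)\le Cw(N)$. This is trivial for bounded $N$. For large $N$, write $f_{n-k}(z)=\mathbf Ef_{N/2}(z-S_{n-k-N/2})$. Then apply Lemma 2 with $d=\lceil s(N/2)\rceil$, using (M) and Lemma 1.

(b) Put $L=N/2$. Split $\{1,\dots,n\}$ into at most four runs of length at most $L$. On one of them, $\pm\sum(\xi_i-1)\ge t/4$. Permute that run to the front and apply (a). The sum in (b) is then at most
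$$Cw(N)\,\mathbf P\Big(\max_{j\le L}\pm(S_j-j)\ge t/4,\ \max_{i\le L}(\pm\xi_i)\le b\Big).$$

Let $X_i=\pm\xi_i\mathbf 1\{|\xi_i|\le b\}$. Choose $b_0$ so that $|\mathbf E[\xi;|\xi|\le b]-1|\le1/16$ for $b\ge b_0$. On the last event we have $\pm\xi_i\le X_i$ for $i\le L$. Since $L/16\le t/8$, the martingale $\sum_{i\le j}(X_i-\mathbf EX_i)$ reaches $u=t/8$ by time $L$.

As $X_i\le b$ and $\mathbf EX_i^2=V(b)$, for $\lambda>0$ we have
$$\mathbf Ee^{\lambda(X_i-\mathbf EX_i)}\le\exp\{V(b)(e^{\lambda b}-1)/b^2\}.$$
Doob's inequality, with $e^{\lambda b}=1+u/(L\eta(b))$, bounds the probability by $(eL\eta(b)/u)^{u/b}$. This proves (b).

(c) Only boundedly many blocks occur, and $S_n\in x+I$ forces $|S_n-n|\ge t/2$. The same splitting bounds each block by $Cw(N)\mathbf P(\max_{j\le L}|S_j-j|\ge t/8)$. Now use Doob's inequality and (4). ∎

## 6. The far range

**Proposition 4.** *Conditions (M) and (J) imply*
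$$\sum_{n\notin[x/4,\,8x]}a_nf_n(x)=o(w(x)).$$

*Proof.* Every such $n$ lies in a block $D_N$ with $N\le x/4$ or $N\ge4x$. Let $H_x$ be the restriction of $F$ to $[-x,\infty)$, and put
$$u_N(x)=\sum_{n\in D_N}a_nH_x^{*n}(x+I).$$
Steps 1–3 bound these sums, which count paths with no jump below $-x$. Step 4 treats the remaining paths. Throughout, $x$ is large.

**Step 1: blocks with $N\ge4x$.** Here $S_n\in x+I$ forces $n-S_n\ge N/2$. Lemma 3(b), with the lower sign and $b=x$, gives
$$\sum_{N\ge4x}\frac Nx\,u_N(x)\le Cw(x)\sum_{N\ge4x}\Big(\frac Nx\Big)^{\kappa+1}(8e\eta(x))^{N/(16x)}=o(w(x)). \tag{7}$$

**Step 2: blocks with $N\le x/4$, no large positive jump.** Let $\delta=1/(16(\kappa+1))$, and consider paths whose jumps are all at most $\delta x$. The block $N=1$ contributes nothing. In the other blocks, $S_n-n\ge x/2$. By Lemma 3(b), these paths contribute at most
$$C\sum_{N\le x/4}w(N)\big(8eN\eta(\delta x)/x\big)^{\kappa+1}\le Cw(x)\,\eta(\delta x)^{\kappa+1}=o(w(x)).$$

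**Step 3: blocks with $N\le x/4$, some jump above $\delta x$.** The rest of $\sum_{N\le x/4}u_N(x)$ is at most
$$\Sigma=\sum_{N\le x/4}\ \sum_{n\in D_N}na_n\int_{y>\delta x}H_x^{*(n-1)}(x-y+I)\,F(dy).$$

*A finite measure dominating the other large jumps.* Fix a multiple $R\ge b_0$ of $\Delta$ with $F[-R,R]\ge1/2$. Let $\chi$ be counting measure on $\Delta\mathbb Z\cap[-R,R]$. Any positive measure $H$ with $H[-R,R]\ge1/2$ satisfies
$$H^{*(n-1)}(z+I)\le2H^{*n}[z-R,z+R+\Delta)=2(\chi*H^{*n})(z+I). \tag{8}$$

Let $G_N$ be the restriction of $F$ to $\{|y|\le\max(N/32,R)\}$. For $N\le x/4$ and $n\in D_N$, the measure $H_x-G_N$ is positive and carried by $\{|y|>n/64\}$. Hence
$$n(H_x-G_N)\le\nu,\qquad\text{where }\nu(dy):=64|y|H_x(dy).$$
Expanding $(G_N+(H_x-G_N))^{*(n-1)}$ gives
$$H_x^{*(n-1)}\le\sum_{k=0}^{n-1}\frac{\nu^{*k}}{k!}*G_N^{*(n-1-k)}.$$
Apply (8) to $G_N$, $k+1$ times in the $k$th term. We obtain
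$$H_x^{*(n-1)}(z+I)\le(\rho*G_N^{*n})(z+I),\qquad\rho:=\sum_{k\ge0}\frac{\nu^{*k}*(2\chi)^{*(k+1)}}{k!}. \tag{9}$$

The measure $\rho$ does not depend on $n$ or $N$. Its $k$th term has mass at most $C^{k+1}/k!$ and is carried by $[-(2k+1)x,\infty)$. So, uniformly in $x$,
$$\int(1+r^-/x)^\kappa\rho(dr)\le C. \tag{10}$$
By (9),
$$\Sigma\le2\int Q(x-r)\,\rho(dr), \tag{11}$$
where
$$Q(z)=\sum_{N\le x/4}N\int_{y>\delta x}p_N(z-y)F(dy),\qquad p_N(t)=\sum_{n\in D_N}a_nG_N^{*n}(t+I).$$

*The shape of $p_N$.* We claim that, for some $\varepsilon_N\ge0$ with $\sum_N\varepsilon_N<\infty$,
$$p_N(t)\le Cw(N)\big(\mathbf 1\{N/2\le t\le3N\}+\varepsilon_Ne^{-|t|/N}\big). \tag{12}$$
For bounded $N$, the function $p_N$ is bounded and compactly supported, so we take $\varepsilon_N=1$. For large $N$ and $t\in[N/2,3N]$, use Lemma 3(a).

For large $N$ and all other $t$, the event $S_n\in t+I$ forces $|S_n-n|\ge(N+|t|)/4$. Lemma 3(b) with $b=N/32$ gives
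$$p_N(t)\le Cw(N)\,(16e\,\eta(N/32))^{1+|t|/N}.$$
By (3), we may take $\varepsilon_N=\eta(N/32)$. This proves (12).

*The main term of (12).* Put
$$Q_0(z)=\sum_{N\le x/4}Nw(N)\,F\{y>\delta x:\ N/2\le z-y\le3N\}.$$
Each point lies in at most three of the intervals $[N/2,3N]$. Therefore
$$Q_0(z)\le C\,\mathbf E\big[(1+z-\xi)w(z-\xi);\ \xi>\delta x,\ 0\le z-\xi\le x\big].$$
This vanishes for $z\le\delta x$. For $z>\delta x$, the part with $\xi\ge z/2$ is at most $CJ(z)$. On the remaining part we have $\delta x/2\le z-\xi\le x$, so that part is at most $Cxw(x)\mathbf P(\xi>\delta x)$. By (J) and the gauge property, there is $\omega(x)\to0$ such that
$$Q_0(z)\le\omega(x)\,w(x)\,(1+z^+/x)^\kappa\qquad\text{for all }z. \tag{13}$$

*The error term of (12).* For $j\in\mathbb Z$ and $N\le x/4$,
$$Nw(N)\,F\{y>\delta x:\ jN\le z-y<(j+1)N\}\le Q_0(z-(j-1)N).$$
Together with (12) and (13), this yields
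$$Q(z)\le C\omega(x)w(x)(1+z^+/x)^\kappa\Big(1+\sum_N\varepsilon_N\sum_{j\in\mathbb Z}e^{-|j|}(2+|j|)^\kappa\Big).$$
The last factor is finite. Now (10) and (11) give $\Sigma=o(w(x))$. With Step 2, we conclude that
$$\sum_{N\le x/4}u_N(x)=o(w(x)). \tag{14}$$

**Step 4: some jump below $-x$.** Combine (7) and (14) with Lemma 3(a) for the boundedly many intermediate blocks. For all large $z$,
$$\sum_{n\ge1}na_nH_z^{*n}(z+I)\le Czw(z). \tag{15}$$
Singling out a smallest jump $y$, we have
$$\sum_na_n\mathbf P\big(S_n\in x+I,\ \min_{i\le n}\xi_i<-x\big)\le\int_{y<-x}\sum_nna_nH_{|y|}^{*(n-1)}(x-y+I)\,F(dy).$$
Apply (8) to the integrand. This produces boundedly many points $z$ with $|z-(x-y)|\le R$. Each satisfies $z\ge|y|$, so $H_{|y|}\le H_z$ and (15) applies. The integral is therefore at most
$$C\int_{y<-x}(x-y)w(x-y)F(dy)\le CJ(x)=o(w(x)).$$
With (7) and (14), this proves the proposition. ∎

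## 7. The central range and the proof of (i)

**Proposition 5.** *Conditions (A) and (L) imply*
$$\sum_{x/4\le n\le8x}a_nf_n(x)\sim\Delta w(x).$$

*Proof.* Condition (J) always holds for the gauge $1$. Apply Proposition 4 and Lemma 3(c) to the constant weights $1$. Blackwell's theorem then gives, for fixed $K\ge1$,
$$\sum_{|n-x|<K\psi(x)}f_n(x)=\Delta+O(1/K)+o(1).$$
Now use (L), and Lemma 3(c) for the weights $w(n)$. Letting $K\to\infty$, we get
$$\sum_{x/4\le n\le8x}w(n)f_n(x)\sim\Delta w(x).$$

Put $c_n=a_n-w(n)$ for $x/4\le n\le8x$, and $c_n=0$ otherwise. It remains to show that $\sum c_nf_n(x)=o(w(x))$. Fix $\varepsilon>0$ and put
$$L=\lfloor x/4\rfloor,\qquad m=\lfloor\varepsilon s(L)\rfloor,\qquad\bar c_n=\frac1m\sum_{j=0}^{m-1}c_{n-j}.$$
By (A′), $\sup_n|\bar c_n|=o(w(x))$. Since $U(x+I)\le C$, it follows that $\sum\bar c_nf_n(x)=o(w(x))$. Moreover,
$$\sum_n(\bar c_n-c_n)f_n(x)=\frac1m\sum_{j=0}^{m-1}\sum_{n\ge L}c_n\,\mathbf E(f_{L+j}-f_L)(x-S_{n-L}).$$
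By (M) and Lemma 2, the modulus of this is at most $Cw(x)\max_{j<m}\|f_{L+j}-f_L\|_{s(L)}$, with $C$ independent of $\varepsilon$. Let $x\to\infty$ and then $\varepsilon\to0$, and apply Lemma 1. ∎

Propositions 4 and 5 together prove (i).

## 8. Proof of (ii)

Assume (A), (L) and (B). Subtracting Proposition 5 from (B), and using Lemma 3(c) with $\psi(x)=o(x)$, gives
$$\sum_{|n-x|>x/4}a_nf_n(x)=o(w(x)). \tag{16}$$

Proposition 5 and Lemma 3(c) also give $\sum_{|n-t|\le t/8}a_nf_n(t)\sim\Delta w(t)$ as $t\to\infty$. We remove two kinds of paths from this sum, using exchangeability and Lemma 3(a) with $k=1$.

* Paths with $|\xi_n|>R$ contribute at most $Cw(t)\mathbf P(|\xi|>R)$.
* Paths with $\max_{i\le n}|\xi_i|\ge t/3$ contribute at most $Cw(t)\,t\,\mathbf P(|\xi|\ge t/3)=o(w(t))$.

Fix $R$ large. There is then $t_0\ge1$ such that, for $t\ge t_0$,
$$\sum_{|n-t|\le t/8}a_n\mathbf P\Big(S_{n-1}\in[t-R,t+R+\Delta),\ \max_{i<n}|\xi_i|<t/3\Big)\ge\frac\Delta2\,w(t). \tag{17}$$

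Let $Y_x=\{y\le x-t_0:\ |y|\ge x/2\}$. For $y\in Y_x$, put $t=x-y$. Then $|y|\ge t/3$, and either $t\le x/2$ or $t\ge3x/2$. In particular, $|n-t|\le t/8$ implies $|n-x|\ge5x/16$.

The events "$\xi_i$ is the unique jump of largest modulus", $1\le i\le n$, are disjoint. Hence (17) gives
$$\sum_{|n-x|\ge5x/16}a_n\mathbf P\big(S_n\in[x-R,x+R+\Delta)\big)\ge c\,J_0(x),$$
where
$$J_0(x):=\int_{Y_x}(1+x-y)w(x-y)F(dy).$$
The left side is $o(w(x))$, by (16) applied at finitely many points within bounded distance of $x$. So $J_0(x)=o(w(x))$. Finally, for large $x$,
$$J(x)-J_0(x)\le C\,F(x-t_0,x]\le C'J_0(x+t_0)=o(w(x)).$$
This proves (J). ∎

## 9. Proof of (iii) and (iv)

Assume (2), (J) and (B), and write $s=\psi(x)$. Let $x\to\infty$ along an arbitrary sequence. It suffices to prove each asymptotic assertion along some subsequence.

**A subsequential local limit.** By (4), we may assume that $(S_{\lfloor x\rfloor}-x)/s$ converges in law to some $Z$, which is infinitely divisible. By the law of large numbers, $(S_n-x)/s$ converges in law to $Z+u$ whenever $(n-x)/s\to u$.

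The function $v\mapsto sf_n(x+sv)/\Delta$ is the density of $(S_n-x-\zeta)/s$, where $\zeta$ is independent and uniform on $I$. By Lemma 1, these densities are bounded and asymptotically equicontinuous. By the Arzelà–Ascoli argument, $Z$ has a continuous density $\phi$, and
$$\frac s\Delta f_n(x+sv)-\phi\Big(v-\frac{n-x}s\Big)\to0 \tag{18}$$
uniformly for bounded $v$ and bounded $(n-x)/s$. The Fourier transform of $\phi$ has no zeros.

**Condition (M) holds.** Choose finitely many $v_i$ with $\sum_i\phi(v_i-u)\ge c>0$ for all $u\in[0,1]$. By (18), $a_n\ge0$ and (B),
$$\sum_{x\le n<x+s}a_n\le Cs\sum_ih(x+sv_i)=O(sw(x)).$$
Every sequence has a subsequence with this property, so the bound holds as $x\to\infty$ without restriction. This gives (M). Hence Lemma 3 and Proposition 4 apply.

**The limit equation.** Define the measures
$$m_x=\frac1{sw(x)}\sum_{x/2\le n\le2x}a_n\,\delta_{(n-x)/s}.$$
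By (M), $m_x[u,u+1]\le C$ for all $u$. Pass to a subsequence along which $m_x$ converges vaguely to a measure $m$. Then $\sup_um[u,u+1]<\infty$.

Let $v_x\to v$. By Proposition 4 and Lemma 3(c), for large $K$ the terms with $|n-x|>Ks$ contribute $O(1/K)+o(1)$ to $h(x+sv_x)/w(x)$. Apply (18) to the other terms, and let $K\to\infty$ through values with $m\{\pm K\}=0$. We obtain
$$\frac{h(x+sv_x)}{\Delta w(x)}\to g(v):=(\phi*m)(v).$$
By (B), $w(x+sv_x)/w(x)\to g(v)$ whenever $v_x\to v$. Thus $g$ is continuous, and
$$w(x+sv)/w(x)\to g(v)\quad\text{locally uniformly in }v. \tag{19}$$
Clearly $g(0)=1$. Also $g$ is bounded, because $w$ is a gauge and $s=o(x)$.

**Part (iii).** Under (L), we have $\phi*m=g\equiv1$. For continuous compactly supported $k$, the function $k*m-\int k$ is bounded and continuous, and its convolution with $\phi$ vanishes. By Wiener's theorem it is zero. So $m$ is Lebesgue measure, and
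$$\sum_{x\le n<x+\varepsilon s}a_n\sim\varepsilon s\,w(x)\sim\sum_{x\le n<x+\varepsilon s}w(n).$$
This is (A).

**Part (iv).** Under (A), relations (A′) and (19) give $m(dv)=g(v)\,dv$. So $g=\phi*g$, and the Choquet–Deny theorem gives $g\equiv g(0)=1$. By (19), this is (L). ∎
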